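\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cc}{\mathscr{C}_c^\infty}
\newcommand{\Capt}{\mathrm{Cap}_\theta}
\newcommand{\CapBT}{\mathrm{Cap}_{BT,m}}
\newcommand{\Csh}{\mathrm{C}_{\sharp,m}}
\newcommand{\supp}{\operatorname{supp}}

\title[Dirichlet forms and $m$-polar sets]{A short proof of the Dirichlet form and stochastic characterizations of $m$-polar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

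\begin{document}
\begin{abstract}
Kang, Lee and Li recently characterized the Borel $m$-polar subsets of a bounded strictly $m$-pseudoconvex domain by a family of Dirichlet forms and by the associated diffusions. We give a short proof, valid on every bounded open subset of $\C^n$. It rests on one Caccioppoli identity for smooth functions and on Mazur's lemma. It does not use energy convergence or quasi-continuity of $m$-subharmonic functions, Cegrell's inequality, or stopping arguments. Separately, we deduce their formula for the capacity $\Csh$ in terms of hitting probabilities from one weak maximum principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega\subset\C^n$ be bounded and open, and let $1\leq m\leq n$. Every closed positive $(n-1,n-1)$-current $\theta$ on $\Omega$ defines an energy
\[
\E^\theta(\varphi,\psi):=\int_\Omega d\varphi\wedge d^c\psi\wedge\theta,\qquad \varphi,\psi\in\Cc(\Omega).
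\]
If this form is closable in $L^2(\Omega)$, its closure is a Dirichlet form, and so has a capacity $\Capt$ and a Markov process $M^\theta$. Following work of Okada \cite{Oka82}, Fukushima and Okada \cite{FO84,FO87} showed that a suitable family of such forms detects exactly the pluripolar sets of Bedford--Taylor theory \cite{BT82}. Nguyen \cite[Lemma 7.8 and Corollary 7.9]{Ngu26} later proved the analytic part of their result by pluripotential theory alone.

The potential theory of $m$-subharmonic functions was developed in \cite{Blo05,Lu12,SA12}. In that setting, Kang, Lee and Li \cite{KLL26} considered the family $\M_m^+(\Omega)$ of currents
\begin{equation}\label{eq:theta}
\theta=dd^cu_1\wedge\dots\wedge dd^cu_{m-1}\wedge\omega^{n-m},\qquad u_j=v_j+\delta|z|^2,
\end{equation}
where $\delta>0$ and $v_j\in SH_m(\Omega)\cap L^\infty(\Omega)$. Their main result \cite[Theorem 1.7]{KLL26} is the following theorem for bounded strictly $m$-pseudoconvex domains. The notation is recalled in Section 2.

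\begin{theorem}\label{thm:main}
Let $E$ be a Borel subset of a bounded open set $\Omega\subset\C^n$. For each $\theta\in\M_m^+(\Omega)$, fix a conformal diffusion $M^\theta$ associated with $\E^\theta$. The five conditions below are equivalent.
\begin{itemize}
\item[(i)] $u^*_{E,\Omega,m}\equiv0$.
\item[(ii)] $\Csh(E)=0$.
\item[(iii)] $\CapBT(E,\Omega)=0$.
\item[(iv)] $\Capt(E)=0$ for all $\theta\in\M_m^+(\Omega)$.
\item[(v)] $P_z^\theta(\sigma_E<\infty)=0$ for $V$-a.e.\ $z\in\Omega$, for all $\theta\in\M_m^+(\Omega)$.
\end{itemize}
\end{theorem}

Our first aim is a short proof of this theorem. The proof in \cite{KLL26} has three substantial parts.
\begin{itemize}
\item[(a)] Bounded $m$-subharmonic functions are shown to be quasi-continuous and locally in the domain of $\E^\theta$, by proving that their regularizations converge in energy \cite[Lemma 3.6 and Theorem 3.7]{KLL26}.
\item[(b)] As in \cite{Ngu26}, $\Capt$ is bounded by a power of $\CapBT$, using Cegrell's inequality, the comparison principle and integration by parts up to the boundary \cite[Lemma 5.10]{KLL26}.
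\item[(c)] Condition (v) is reached through the capacitability of $\Csh$ and two stopping arguments \cite[Proposition 2.8, Lemmas 5.13 and 5.14]{KLL26}.
\end{itemize}
An alternative to (b) is given in \cite[Theorem 5.5 and Remark 5.12]{KLL26}. It uses cut-offs of $m$-subharmonic functions increasing to $0$ as test functions, and relies on a further convergence theorem \cite[Theorem 3.10]{KLL26} to show that their energies tend to $0$.

We need none of (a), (b), (c), nor that convergence theorem. The point is that \emph{the energies of the test functions only have to be bounded}. The conditions defining the capacity of a compact set are convex, so Mazur's lemma does the rest. The bound is needed only for smooth functions, and comes from a single integration by parts, namely \eqref{eq:identity} below. The same identity gives the Poincar\'e-type inequality behind closability and behind (iv) $\Rightarrow$ (iii). Finally, (iv) and (v) are equivalent for each fixed $\theta$, by the Dirichlet principle.

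Apart from basic properties of $m$-subharmonic functions, the proof quotes textbook facts on regular Dirichlet forms and the classical implication (iii) $\Rightarrow$ (i), which \cite{KLL26} also takes from \cite{Lu12}. No result of \cite{KLL26} is used.

Our second aim is to recover the quantitative form \cite[Theorem 1.6]{KLL26} of the equivalence (ii) $\Leftrightarrow$ (v), which for $m=n$ is \cite[Theorem 6.5]{FO87}. It is not needed for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:formula}
In the setting of Theorem \ref{thm:main}, suppose that $\Omega$ is a bounded strictly $m$-pseudoconvex domain. Then
\[
\Csh(E)=\sup_{\theta\in\M_m^+(\Omega)}\int_\Omega P_z^\theta(\sigma_E<\infty)\,dV(z).
\]
\end{theorem}

Here one maximum principle, applied twice, replaces both stopping arguments.

The individual tools are not new. The identity \eqref{eq:identity} is the usual computation behind Caccioppoli's inequality. Passing from bounded energy to weak convergence and convex combinations is a standard device for Dirichlet forms and in nonlinear potential theory, see \cite{MR92,HKM93}. Steps taken from earlier proofs are credited where they occur. Unlike (b), our argument gives no upper bound for $\Capt$ in terms of $\CapBT$.

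\subsection*{Organization}
Section 2 states the results that we quote. Section 3 contains the energy identity and the closability of $\E^\theta$. Theorem \ref{thm:main} is proved in Section 4, and Theorem \ref{thm:formula} in Section 5.

\subsection*{Notations}
Functions are real-valued, $V$ is the Lebesgue measure, and ``a.e.'' and $L^2(\Omega)$ refer to $V$. We put $d^c:=\frac{i}{2\pi}(\bar\partial-\partial)$, $\omega:=dd^c|z|^2$, $\gamma:=\sup_\Omega|z|^2$ and $\|f\|_\theta:=\E^\theta(f,f)^{1/2}$. The convolution of $u$ with a standard radial mollifier of radius $r$ is $u^{[r]}$. For a compact set $K\subset\Omega$,
\[
\A_K:=\{\varphi\in\Cc(\Omega):\varphi=1\text{ on a neighborhood of }K\}.
\]

\section{Preliminaries}
This section fixes the definitions and lists the known results used later.

\subsection{$m$-subharmonic functions and their capacities}
Our references are \cite{Blo05,Lu12,Lu15,SA12}. If $u\in SH_m(\Omega)$, then $u^{[r]}$ is smooth and $m$-subharmonic where it is defined, and decreases to $u$ as $r\downarrow0$. For bounded $u_1,\dots,u_m\in SH_m(\Omega)$, the product $dd^cu_1\wedge\dots\wedge dd^cu_m\wedge\omega^{n-m}$ is defined inductively by $dd^cu\wedge T:=dd^c(uT)$. It is a positive Radon measure, symmetric and multilinear in the $u_j$. The products with $m-1$ factors $dd^cu_j$ are closed positive $(n-1,n-1)$-currents. In particular, both kinds of product increase when a bounded $m$-subharmonic function is added to one of the $u_j$.

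For $E\subset\Omega$, let
\[
\U(E):=\{u\in SH_m(\Omega):-1\leq u\leq0,\ u=-1\text{ on }E\}.
\]
The relative extremal function $u_E=u_{E,\Omega,m}$ is the pointwise supremum of $\U(E)$, and $u_E^*$ is its upper semi-continuous regularization. By Choquet's lemma, some increasing sequence in $\U(E)$ converges a.e.\ to $u_E^*$. Thus
\begin{equation}\label{eq:Csharp}
\Csh(E):=\int_\Omega(-u_E^*)\,dV=\inf_{u\in\U(E)}\int_\Omega(-u)\,dV.
\end{equation}
The Bedford--Taylor capacity of a Borel set $E$ is
\[
\CapBT(E,\Omega):=\sup\Big\{\int_E(dd^cu)^m\wedge\omega^{n-m}:u\in SH_m(\Omega),\ -1\leq u\leq0\Big\}.
\]
A bounded domain is strictly $m$-pseudoconvex if it has a $\mathscr{C}^2$ defining function $\rho$ with $(dd^c\rho)^k\wedge\omega^{n-k}>0$ on $\overline\Omega$ for $1\leq k\leq m$.

\begin{theorem}[{\cite[Sections 1.4 and 1.6]{Lu12}, see also \cite[Section 2]{Lu15}}]\label{thm:Lu}
Let $E\subset\Omega$.
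\begin{itemize}
\item[(a)] If $E$ is Borel and $\CapBT(E,\Omega)=0$, then $u_E^*\equiv0$.
\item[(b)] The $m$-negligible set $N=\{u_E<u_E^*\}$ satisfies $u_N^*\equiv0$.
\item[(c)] If $\Omega$ is strictly $m$-pseudoconvex and $E$ is compact, then the measure $(dd^cu_E^*)^m\wedge\omega^{n-m}$ vanishes on $\Omega\setminus E$.
\end{itemize}
\end{theorem}

Only (a) enters the proof of Theorem \ref{thm:main}. It is enough to know (a) for a ball containing $\overline\Omega$, because enlarging $\Omega$ decreases both $\CapBT(E,\Omega)$ and $u^*_{E,\Omega,m}$. The condition $u_E^*\equiv0$ is equivalent to $E$ being $m$-polar \cite[Section 1.6]{Lu12}.

\subsection{Dirichlet forms and hitting probabilities}
Let $\theta$ be a closed positive $(n-1,n-1)$-current. Stokes' formula and the chain rule give, for $\varphi,\psi\in\Cc(\Omega)$ and smooth $\tau$ with $\tau(0)=0$ and $|\tau'|\leq1$,
\begin{equation}\label{eq:basic}
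\E^\theta(\varphi,\psi)=-\int_\Omega\varphi\,dd^c\psi\wedge\theta,\qquad \|\tau(\varphi)\|_\theta\leq\|\varphi\|_\theta.
\end{equation}
In this subsection we assume that $\E^\theta$ is closable in $L^2(\Omega)$ and that
\begin{equation}\label{eq:coercive}
\|\varphi\|_{L^2(\Omega)}\leq C_\theta\|\varphi\|_\theta,\qquad\varphi\in\Cc(\Omega).
\end{equation}
Both assumptions are verified for $\theta\in\M_m^+(\Omega)$ in Proposition \ref{prop:closable}.

The closure $(\F^\theta,\E^\theta)$ is a regular Dirichlet form with special standard core $\Cc(\Omega)$ \cite[Theorems 3.1.1 and 3.1.2]{FOT11}. By \eqref{eq:coercive}, $(\F^\theta,\|\cdot\|_\theta)$ is a Hilbert space, continuously and injectively embedded in $L^2(\Omega)$. Weak compactness of balls therefore gives the following.
\begin{itemize}
\item[(W)] If $(f_k)$ is bounded in $\F^\theta$ and $f_k\to f$ in $L^2(\Omega)$, then $f\in\F^\theta$ and $f_k\to f$ weakly in $\F^\theta$.
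\end{itemize}

Let $\Capt$ be the capacity of this Dirichlet form. For compact $K$ and Borel $E$, \cite[Lemma 2.2.7 and Theorem 2.1.1]{FOT11} give
\begin{align}
\Capt(K)&=\inf\big\{\|\varphi\|_\theta^2+\|\varphi\|_{L^2(\Omega)}^2:\varphi\in\Cc(\Omega),\ \varphi\geq1\text{ on }K\big\},\label{eq:capK}\\
\Capt(E)&=\sup\{\Capt(K):K\subset E\text{ compact}\}.\label{eq:capE}
\end{align}
The infimum in \eqref{eq:capK} may be taken over $\A_K$. To see this, replace $\varphi$ by $\tau((1+2\varepsilon)\varphi)$, with $\tau$ as in \eqref{eq:basic} and $\tau=1$ on $[1+\varepsilon,\infty)$.

Let $M^\theta=(Z_t^\theta,P_z^\theta)$ be any $V$-symmetric Hunt process associated with the form, for example a conformal diffusion as in \cite{FO84}. For a Borel set $E$, write
\[
\sigma_E:=\inf\{t>0:Z_t^\theta\in E\},\qquad p_E^\theta(z):=P_z^\theta(\sigma_E<\infty).
\]
By \cite[Theorem A.2.4]{FOT11}, there are increasing compact sets $K_j\subset E$ such that $\sigma_{K_j}\downarrow\sigma_E$ $P_z^\theta$-almost surely for a.e.\ $z$. Hence
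\begin{equation}\label{eq:inner}
p_{K_j}^\theta\uparrow p_E^\theta\quad\text{a.e.}
\end{equation}

\begin{theorem}[{Dirichlet principle, \cite[Theorems 4.3.2 and 4.4.3]{FOT11}}]\label{thm:Dirichlet}
For compact $K\subset\Omega$, the function $p_K^\theta$ lies in the closure of $\A_K$ in $\F^\theta$ and is $\E^\theta$-orthogonal to $\Cc(\Omega\setminus K)$. Consequently,
\[
\|p_K^\theta\|_\theta=\inf_{\varphi\in\A_K}\|\varphi\|_\theta .
\]
\end{theorem}

To match this with the cited statements, note that \eqref{eq:coercive} makes the form transient, with extended Dirichlet space $\F^\theta$. Fix $\eta\in\A_K$, so that $\A_K=\eta+\Cc(\Omega\setminus K)$. The first cited theorem identifies $E_z^\theta[\eta(Z^\theta_{\sigma_K});\sigma_K<\infty]=p_K^\theta(z)$ with the component of $\eta$ orthogonal to the subspace of functions vanishing quasi-everywhere on $K$. The second says that $\Cc(\Omega\setminus K)$ is dense in that subspace.

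\section{An energy identity and closability}
We now prove the one estimate on which the paper rests, and deduce the two assumptions of Section 2.2. With the constant $8$, part (i) below is Okada's inequality \cite[Theorem 1]{Oka82} and its extension \cite[Lemma 3.2]{KLL26}.

\begin{lemma}\label{lem:energy}
Let $\theta\in\M_m^+(\Omega)$ and $\eta\in\Cc(\Omega)$. Let $u$ be $m$-subharmonic with $-1\leq u\leq0$ on a neighborhood of $\supp\eta$.
\begin{itemize}
\item[(i)] $\int_\Omega\eta^2\,dd^cu\wedge\theta\leq4\|\eta\|_\theta^2$.
\item[(ii)] If $u$ is smooth, then $\|\eta u\|_\theta\leq4\|\eta\|_\theta$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $u$ is smooth, and put $w:=u+2$. By the Leibniz rule,
\[
d(\eta w)\wedge d^c(\eta w)\wedge\theta=w^2\,d\eta\wedge d^c\eta\wedge\theta+d(\eta^2w)\wedge d^cw\wedge\theta.
\]
Integrating the last term by parts, we get
\begin{equation}\label{eq:identity}
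\|\eta w\|_\theta^2+\int_\Omega\eta^2w\,dd^cu\wedge\theta=\int_\Omega w^2\,d\eta\wedge d^c\eta\wedge\theta .
\end{equation}
Since $1\leq w\leq2$, both terms on the left are non-negative and the right side is at most $4\|\eta\|_\theta^2$. This gives (i), and also $\|\eta u\|_\theta\leq\|\eta w\|_\theta+2\|\eta\|_\theta\leq4\|\eta\|_\theta$.

For general $u$, apply (i) to $u^{[r]}$. Its left side equals $\int u^{[r]}dd^c(\eta^2)\wedge\theta$, which tends to $\int\eta^2dd^cu\wedge\theta$ by dominated convergence.
\end{proof}

The next proposition is \cite[Theorem 3.3]{KLL26}. Its proof is a compressed form of the induction used there, which goes back to \cite[Lemma 1]{FO84} and \cite[Theorem 2.5]{FO87}.

\begin{proposition}\label{prop:closable}
For $\theta\in\M_m^+(\Omega)$, the form $\E^\theta$ is closable in $L^2(\Omega)$ and satisfies \eqref{eq:coercive}.
\end{proposition}
\begin{proof}
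Write $\theta$ as in \eqref{eq:theta}, and for $0\leq j\leq m-1$ put
\[
\theta_j:=dd^cu_1\wedge\dots\wedge dd^cu_j\wedge\omega^{n-1-j}\in\M_m^+(\Omega).
\]
Then $\theta_{m-1}=\theta$ and $\delta\theta_j\leq\theta_{j+1}$. Lemma \ref{lem:energy} (i), applied to $\theta_0=\omega^{n-1}$ and $|z|^2/\gamma-1$, gives $\int\varphi^2\omega^n\leq4\gamma\delta^{1-m}\|\varphi\|_\theta^2$. This is \eqref{eq:coercive}.

Let $(\varphi_k)\subset\Cc(\Omega)$ be Cauchy for $\|\cdot\|_\theta$, hence for every $\|\cdot\|_{\theta_j}$, and let $\varphi_k\to0$ in $L^2(\Omega)$. Suppose that $\varphi_k\to0$ in $L^2(\theta_j\wedge\omega)$, as is the case for $j=0$. By \eqref{eq:basic}, $\E^{\theta_j}(\varphi_k,\psi)\to0$ for each $\psi\in\Cc(\Omega)$. Thus $\|\varphi_\ell\|_{\theta_j}^2=\lim_k\E^{\theta_j}(\varphi_\ell-\varphi_k,\varphi_\ell)$, and so
\[
\|\varphi_\ell\|_{\theta_j}\leq\limsup_{k\to\infty}\|\varphi_\ell-\varphi_k\|_{\theta_j}\longrightarrow0\qquad(\ell\to\infty).
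\]
If $j<m-1$, then $\theta_{j+1}\wedge\omega=dd^cu_{j+1}\wedge\theta_j$, so Lemma \ref{lem:energy} (i), after rescaling $u_{j+1}$, gives $\varphi_k\to0$ in $L^2(\theta_{j+1}\wedge\omega)$. By induction, $\|\varphi_k\|_\theta\to0$.
\end{proof}

\section{Characterizations of $m$-polar sets}
We prove the cycle (i) $\Rightarrow$ (iv) $\Rightarrow$ (iii) $\Rightarrow$ (i), and attach (ii) and (v) to it. The step (iv) $\Rightarrow$ (iii) is that of \cite[Lemma 7.8]{Ngu26} and \cite[Lemma 5.10 (i)]{KLL26}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) $\Leftrightarrow$ (ii). The function $u_E^*$ is non-positive and upper semi-continuous. It therefore vanishes identically if and only if its integral is zero.

(i) $\Rightarrow$ (iv). Fix $\theta\in\M_m^+(\Omega)$, a compact set $K\subset E$ and $\eta\in\A_K$. Choose $u_k\in\U(E)$ increasing to $0$ a.e. The set $\{u_k<-1/2\}$ is an open neighborhood of $K$. Hence, for $r_k$ small enough, $v_k:=u_k^{[r_k]}$ is defined near $\supp\eta$, satisfies $u_k\leq v_k\leq0$, and is at most $-1/2$ on $K$. By Lemma \ref{lem:energy} (ii) and dominated convergence, the functions $\varphi_k:=-2\eta v_k\in\Cc(\Omega)$ satisfy
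\[
\varphi_k\geq1\text{ on }K,\qquad\|\varphi_k\|_\theta\leq8\|\eta\|_\theta,\qquad\varphi_k\to0\text{ in }L^2(\Omega).
\]
By (W), $\varphi_k\to0$ weakly in $\F^\theta$. By Mazur's lemma, a sequence of finite convex combinations of the $\varphi_k$ tends to $0$ in norm. These combinations belong to $\Cc(\Omega)$ and are at least $1$ on $K$. So $\Capt(K)=0$ by \eqref{eq:capK}, and $\Capt(E)=0$ by \eqref{eq:capE}.

(iv) $\Rightarrow$ (iii). Let $u\in SH_m(\Omega)$ with $-1\leq u\leq0$, and take
\[
\theta:=\big(dd^c(u+|z|^2)\big)^{m-1}\wedge\omega^{n-m}\in\M_m^+(\Omega).
\]
If $K\subset E$ is compact and $\varphi\in\Cc(\Omega)$ is at least $1$ on $K$, Lemma \ref{lem:energy} (i) gives
\[
\int_K(dd^cu)^m\wedge\omega^{n-m}\leq\int_\Omega\varphi^2\,dd^cu\wedge\theta\leq4\|\varphi\|_\theta^2.
\]
By \eqref{eq:capK}, the left side is at most $4\,\Capt(K)=0$. The Radon measure $(dd^cu)^m\wedge\omega^{n-m}$ is inner regular, so it vanishes on $E$.

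(iii) $\Rightarrow$ (i). This is Theorem \ref{thm:Lu} (a).

(iv) $\Leftrightarrow$ (v). Fix $\theta$. For compact $K$, by \eqref{eq:coercive}, \eqref{eq:capK} and Theorem \ref{thm:Dirichlet},
\[
\Capt(K)=0\iff\inf_{\varphi\in\A_K}\|\varphi\|_\theta=0\iff p_K^\theta=0\text{ a.e.}
\]
By \eqref{eq:capE}, $\Capt(E)=0$ if and only if the first condition holds for all compact $K\subset E$. By \eqref{eq:inner}, $p_E^\theta=0$ a.e.\ if and only if the last one does.
\end{proof}

\begin{remark}
The last step does not depend on the special form of $\theta$. It is an instance of the general fact that sets of zero capacity and exceptional sets coincide \cite[Theorem 4.2.1]{FOT11}.
\end{remark}

\section{The capacity $\Csh$ and hitting probabilities}
The proof of Theorem \ref{thm:main} is complete, and we turn to Theorem \ref{thm:formula}. Both of its inequalities come from the following maximum principle, which is proved by the classical method of testing against a positive part.

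\begin{lemma}\label{lem:max}
Let $\theta\in\M_m^+(\Omega)$, let $K\subset\Omega$ be compact, and let $c\in\R$. Let $f$ be a difference of bounded $m$-subharmonic functions with $dd^cf\wedge\theta\geq0$ on $\Omega\setminus K$. Suppose that, for every $\varepsilon>0$, we have $f\leq c+\varepsilon$ near $K$ and $f\leq\varepsilon$ outside a compact subset of $\Omega$. Then $f\leq c\,p_K^\theta$ a.e.
\end{lemma}
\begin{proof}
Replacing $f$ by $f-\varepsilon$, we may assume that the last two hypotheses hold with $\varepsilon=0$. Fix $\varphi\in\A_K$. Then $g:=f-c\varphi$ is a difference of bounded $m$-subharmonic functions, and $g\leq0$ outside a compact set $L\subset\Omega\setminus K$. Choose an open set $W$ with $L\subset W\Subset\Omega\setminus K$, and a non-negative $\xi\in\Cc(\Omega)$ equal to $1$ on $W$. Put $F:=\xi g$ and, for large $k$, $F_k:=\xi g^{[1/k]}$. Note that $F^+=g^+$.

The sequence $(F_k)$ is bounded in $\F^\theta$ by Lemma \ref{lem:energy} (ii), and converges to $F$ boundedly at every point. By (W), $F_k\to F$ weakly in $\F^\theta$. For $0\leq\psi\in\Cc(W)$, \eqref{eq:basic} and the orthogonality in Theorem \ref{thm:Dirichlet} now give
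\begin{equation}\label{eq:test}
\E^\theta(F,\psi)=-\int_\Omega\psi\,dd^cg\wedge\theta\leq-c\,\E^\theta(\varphi,\psi)=c\,\E^\theta(p_K^\theta-\varphi,\psi).
\end{equation}
Take smooth functions $\tau_k$ vanishing on $(-\infty,0]$, with $0\leq\tau_k'\leq1$ and $\tau_k(t)\to t^+$ uniformly. For large $k$, the function $\tau_k(F_k)$ is non-negative and belongs to $\Cc(W)$. By \eqref{eq:basic} and (W), $\tau_k(F_k)\to F^+$ weakly in $\F^\theta$. Hence the inequality between the two ends of \eqref{eq:test} holds for $\psi=F^+$.

The Markov property $\big\||F|\big\|_\theta\leq\|F\|_\theta$ says that $\E^\theta(F^+,F^-)\leq0$. Therefore
\[
\|F^+\|_\theta^2\leq\E^\theta(F,F^+)\leq|c|\,\|p_K^\theta-\varphi\|_\theta\,\|F^+\|_\theta .
\]
By \eqref{eq:coercive}, $\|(f-c\varphi)^+\|_{L^2(\Omega)}\leq C_\theta|c|\,\|p_K^\theta-\varphi\|_\theta$. It remains to let $\varphi\to p_K^\theta$ within $\A_K$, which Theorem \ref{thm:Dirichlet} allows.
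\end{proof}

To pass from compact sets to Borel sets we use the usual capacitability argument, as in \cite{BT82}, \cite[Section 6]{FO87} and \cite[Proposition 2.8]{KLL26}.

\begin{lemma}\label{lem:Choquet}
For Borel $E\subset\Omega$, we have $\Csh(E)=\sup\{\Csh(K):K\subset E\text{ compact}\}$.
\end{lemma}
\begin{proof}
The set function $\Csh$ is monotone. By Choquet's theorem \cite{Cho54}, it suffices to check its continuity along decreasing sequences of compact sets and along increasing sequences of arbitrary sets.

Let $K_j\downarrow K$ be compact, $u\in\U(K)$ and $\varepsilon>0$. By upper semi-continuity, $\max((1+\varepsilon)u,-1)\in\U(K_j)$ for large $j$. So $\Csh(K_j)\to\Csh(K)$ by \eqref{eq:Csharp}.

Let $E_j\uparrow E$, and let $v$ be the decreasing limit of $u_{E_j}^*$. Then $v=-1$ on $E\setminus\bigcup_jN_j$, where $N_j:=\{u_{E_j}<u_{E_j}^*\}$. By Theorem \ref{thm:Lu} (b), there are $w_j\in\U(N_j)$ with $\sum_j\int(-w_j)\,dV<\varepsilon$. Since $\max(v+\sum_jw_j,-1)\in\U(E)$, we obtain $\Csh(E)\leq\lim_j\Csh(E_j)+\varepsilon$.
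\end{proof}

In the second half of the following proof, the choice of $\theta$ and $f$ is that of \cite[Theorem 5.2]{FO87} and \cite[Lemma 5.14]{KLL26}.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $\theta\in\M_m^+(\Omega)$ and $u\in\U(E)$. Lemma \ref{lem:max} with $f=u$ and $c=-1$ gives $p_K^\theta\leq-u$ a.e.\ for every compact $K\subset E$. By \eqref{eq:inner} and \eqref{eq:Csharp},
\[
\int_\Omega p_E^\theta\,dV\leq\Csh(E).
\]

Conversely, let $K\subset E$ be compact and $\delta>0$. Put
\[
h:=u_K^*,\qquad \alpha:=dd^ch,\qquad \beta:=\alpha+\delta\omega,\qquad\theta:=\beta^{m-1}\wedge\omega^{n-m}\in\M_m^+(\Omega).
\]
On $\Omega\setminus K$ we have $\alpha^m\wedge\omega^{n-m}=0$ by Theorem \ref{thm:Lu} (c). Hence, on that set,
\[
\alpha\wedge\theta=\delta\omega\wedge\sum_{j=1}^{m-1}\alpha^j\wedge\beta^{m-1-j}\wedge\omega^{n-m}\leq(m-1)\delta\,\omega\wedge\theta.
\]
So $f:=-h+(m-1)\delta(|z|^2-\gamma)$ satisfies $dd^cf\wedge\theta\geq0$ on $\Omega\setminus K$. Moreover $f\leq-h\leq\min(1,-A\rho)$, where $\rho$ is the $m$-subharmonic defining function and $A$ is so large that $A\rho\leq-1$ on $K$. Lemma \ref{lem:max} with $c=1$ yields $f\leq p_K^\theta\leq p_E^\theta$ a.e. Integrating, we find
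\[
\Csh(K)\leq\int_\Omega p_E^\theta\,dV+(m-1)\delta\gamma V(\Omega).
\]
Bound the integral by its supremum over $\M_m^+(\Omega)$, let $\delta\to0$, and apply Lemma \ref{lem:Choquet}.
\end{proof}

\begin{thebibliography}{HKM93}

\bibitem[BT82]{BT82}
E.~Bedford and B.~A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem[B{\l}o05]{Blo05}
Z.~B{\l}ocki, \emph{Weak solutions to the complex Hessian equation}, Ann. Inst. Fourier (Grenoble) \textbf{55} (2005), 1735--1756.

\bibitem[Cho54]{Cho54}
G.~Choquet, \emph{Theory of capacities}, Ann. Inst. Fourier (Grenoble) \textbf{5} (1954), 131--295.

\bibitem[FO84]{FO84}
M.~Fukushima and M.~Okada, \emph{On conformal martingale diffusions and pluripolar sets}, J. Funct. Anal. \textbf{55} (1984), 377--388.

\bibitem[FO87]{FO87}
M.~Fukushima and M.~Okada, \emph{On Dirichlet forms for plurisubharmonic functions}, Acta Math. \textbf{159} (1987), 171--213.

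\bibitem[FOT11]{FOT11}
M.~Fukushima, Y.~Oshima, and M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, Berlin, 2011.

\bibitem[HKM93]{HKM93}
J.~Heinonen, T.~Kilpel\"ainen, and O.~Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

\bibitem[KLL26]{KLL26}
B.~Kang, J.~Lee, and Z.~Li, \emph{A Dirichlet form approach to the potential theory of $m$-subharmonic functions}, arXiv:2611.09152 (2026).

\bibitem[Lu12]{Lu12}
H.~C. Lu, \emph{\'Equations hessiennes complexes}, Ph.D. thesis, Universit\'e Toulouse III, 2012.

\bibitem[Lu15]{Lu15}
H.~C. Lu, \emph{A variational approach to complex Hessian equations in $\C^n$}, J. Math. Anal. Appl. \textbf{431} (2015), 228--259.

\bibitem[MR92]{MR92}
Z.-M. Ma and M.~R\"ockner, \emph{Introduction to the theory of (non-symmetric) Dirichlet forms}, Springer, Berlin, 1992.

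\bibitem[Ngu26]{Ngu26}
N.~C. Nguyen, \emph{Fine properties of functions in complex Sobolev spaces}, arXiv:2602.13968 (2026).

\bibitem[Oka82]{Oka82}
M.~Okada, \emph{Espaces de Dirichlet g\'en\'eraux en analyse complexe}, J. Funct. Anal. \textbf{46} (1982), 396--410.

\bibitem[SA12]{SA12}
A.~Sadullaev and B.~Abdullaev, \emph{Potential theory in the class of $m$-subharmonic functions}, Proc. Steklov Inst. Math. \textbf{279} (2012), 155--180.

\end{thebibliography}
\end{document}
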